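\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\St}{\mathcal S}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title[An elementary proof of sharp Sobolev embeddings]
{An elementary proof of the sharp Sobolev embeddings\\
on the entire Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Alberico, Cianchi, Pick and
Slav\'ikov\'a that identifies the optimal rearrangement-invariant target of
the Sobolev space $W^mX(\rn)$, for every order $m$ and every
rearrangement-invariant space $X(\rn)$. The embedding is obtained by applying
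one weighted first-order inequality $m$ times, with explicit weights. Its
optimality is tested on finite sums of dilates of a single bump function. The
same argument yields the reduction principle. No symmetrization,
interpolation or extension theorem is used, and no Sobolev or isoperimetric
inequality is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Sobolev embeddings turn bounds for the derivatives of a function into better
bounds for the function. On the whole of $\rn$ the gain is only local. For
instance, if $1\le p<\frac nm$, then
\[
W^{m,p}(\rn)\to L^{\frac{np}{n-mp},p}(\rn)\cap L^p(\rn),
\]
where the arrow denotes a continuous embedding. The Lorentz space controls the
large values of a function, and $L^p(\rn)$ controls its decay. No smaller
rearrangement-invariant space can replace their intersection.

Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS} proved that this picture
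is completely general. For every rearrangement-invariant space $X(\rn)$, they
found the smallest rearrangement-invariant space $Y(\rn)$ such that
\begin{equation}\label{XY}
W^mX(\rn)\to Y(\rn).
\end{equation}
They also showed that \eqref{XY} is equivalent to two one-dimensional
inequalities. These results are restated in Section~\ref{S:main}. The purpose
of this note is to prove them, in full generality, from textbook facts on
rearrangements and weak derivatives.

On regular domains of finite measure the problem had been solved by Kerman and
Pick \cite{KP} via interpolation, and by Cianchi, Pick and Slav\'ikov\'a
\cite{CPS} via isoperimetric inequalities and iteration. The proof in
\cite{ACPS} builds on both papers. It derives the first-order embedding from
the P\'olya--Szeg\H{o} principle, and reaches higher orders through the
theorem that optimal targets are stable under iteration
\cite[Corollary~9.6]{CPS}. Optimality is shown with two families of trial
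functions, both defined by $m$-fold integrals. The first is handled by an
extension operator, pointwise estimates for derivatives of radial functions
and Calder\'on's interpolation theorem. The second requires a separate
one-dimensional result. An earlier elementary approach, due to Mart\'in,
Milman and Pustylnik \cite{MMP}, concerns homogeneous inequalities. Its
reduction theorem assumes that $m<n$ and that the lower Boyd index of $X$
exceeds $\frac{m-1}n$. Homogeneous inequalities without the latter restriction
are treated by Mihula \cite{Mi}.

Our proof keeps the idea of iterating a first-order estimate, but it iterates
weights rather than spaces. No intermediate optimal space has to be
identified, and the iteration theorem is replaced by the pointwise bound
\eqref{doublestar}. The other simplification is to write non-increasing step
functions as $\sum c_i\chi_{(0,s_i)}$ and to work with one term at a time. In
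particular, a trial function is obtained on replacing each term by a smooth
bump. All its derivatives are then estimated by scaling, and it detects the
local condition and the condition at infinity simultaneously.

Several ingredients have known sources. The truncation method is Maz'ya's
\cite{Ma}. Truncation at values of the rearrangement is taken from \cite{MMP},
and Proposition~\ref{P:first} is essentially a weighted form of an estimate in
\cite[Section~2]{MMP}. The averaging of translations that opens its proof is
the argument of Coulhon and Saloff-Coste \cite{CSC}. Weights defined by
suprema occur in \cite{KP,CPS}. For $m\le n$, the chain \eqref{chain} is, up
to constants, a special case of \cite[Theorem~9.5]{CPS}; see also \cite{Pe}.
It is proved there by averaging over the components of the set where a
function differs from its least non-increasing majorant. The termwise version
of that averaging given below needs no analysis of this set. Finally, sums of
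dilated bumps are a familiar source of extremal functions, see e.g.\
\cite{Tr}.

\section{Background}\label{S:background}

The facts on rearrangements collected here can be found in \cite{BS}. The
non-increasing rearrangement $u^*$ of a measurable function $u$ is determined
by
\begin{equation}\label{star}
u^*(s)\le\lambda\quad\text{if and only if}\quad|\{|u|>\lambda\}|\le s,
\end{equation}
for $s>0$ and $\lambda\ge0$. We set $u^{**}(s)=\frac1s\int_0^su^*(r)\,dr$. The
map $u\mapsto u^{**}$ is subadditive, and the Hardy--Littlewood inequality
reads
\begin{equation}\label{HL}
\int_{\rn}|uv|\,dx\le\int_0^\infty u^*v^*\,ds.
\end{equation}

Let $0<L\le\infty$. A \emph{rearrangement-invariant function norm}
$\|\cdot\|_{X(0,L)}$ is a $[0,\infty]$-valued norm on nonnegative measurable
functions $f$ on $(0,L)$ which is monotone, depends only on $f^*$, and has the
\emph{Fatou property}: if $f_k\nearrow f$ a.e., then
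$\|f_k\|_{X(0,L)}\nearrow\|f\|_{X(0,L)}$. One also requires that
$\|\chi_E\|_{X(0,L)}<\infty$ and $\int_Ef\,ds\le C_E\|f\|_{X(0,L)}$ whenever
$|E|<\infty$. The \emph{associate norm}
\[
\|g\|_{X'(0,L)}=\sup\Big\{\int_0^Lfg\,ds:\ f\ge0,\ \|f\|_{X(0,L)}\le1\Big\}
\]
is a norm of the same kind. One has $X''=X$, and H\"older's inequality
$\int_0^Lfg\,ds\le\|f\|_{X(0,L)}\|g\|_{X'(0,L)}$ holds.

Denote by $\St(0,L)$ the set of all finite sums
\[
\sum_ic_i\chi_{(0,s_i)},\qquad c_i\in[0,\infty),\quad s_i\in(0,\infty),
\quad s_i\le L.
\]
Every nonnegative non-increasing function on $(0,L)$ is a.e.\ the limit of a
non-decreasing sequence from $\St(0,L)$. Hence, the duality formula
\cite[Chapter~2, Proposition~4.2]{BS} can be written as
\begin{equation}\label{dual}
\|f\|_{X(0,L)}=\sup\Big\{\int_0^Lf^*g\,ds:\ g\in\St(0,L),\
\|g\|_{X'(0,L)}\le1\Big\}.
\end{equation}
It also holds with $X$ and $X'$ interchanged. We shall use the dilation bound
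\cite[Chapter~3, Proposition~5.11]{BS}
\begin{equation}\label{dilation}
\|f(\cdot/2)\|_{X(0,\infty)}\le2\|f\|_{X(0,\infty)}.
\end{equation}

A rearrangement-invariant function norm on $(0,\infty)$ defines the
\emph{rearrangement-invariant space} $X(\rn)$, normed by
$\|u\|_{X(\rn)}=\|u^*\|_{X(0,\infty)}$. It also defines a
rearrangement-invariant function norm on $(0,1)$ by
$\|f\|_{\tX}=\|f\chi_{(0,1)}\|_{X(0,\infty)}$, whose associate norm is denoted
by $\|\cdot\|_{\tX'}$. Here and below, the interval $(0,1)$ is omitted from
the notation of norms. The Sobolev space $W^mX(\rn)$ consists of the $m$-times
weakly differentiable functions for which
\[
\|u\|_{W^mX(\rn)}=\sum_{k=0}^m\big\||\nabla^ku|\big\|_{X(\rn)}<\infty,
\]
where $\nabla^ku$ is the vector of the derivatives of $u$ of order $k$.

Two standard properties of weak derivatives are needed, see e.g.\
\cite[Chapter~2]{Zi}. The first is the translation estimate
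\begin{equation}\label{translation}
\|\phi(\cdot+y)-\phi\|_{L^1(\rn)}\le|y|\,\|\nabla\phi\|_{L^1(\rn)}
\qquad\text{for $\phi\in W^{1,1}(\rn)$ and $y\in\rn$.}
\end{equation}
The second is the chain rule for truncations. If $u$ is weakly differentiable
and $0\le a\le b<\infty$, then $|u|$ and $\min\{(|u|-a)_+,b-a\}$ are weakly
differentiable. Their gradients have lengths $|\nabla u|$ and
$|\nabla u|\chi_{\{a<|u|<b\}}$ a.e., respectively.

We write $\omega_n$ for the measure of the unit ball in $\rn$. The letter $C$
denotes constants that may change from line to line.

\section{Main results}\label{S:main}

Throughout, $m$ and $n$ are positive integers and $X(\rn)$ is a
rearrangement-invariant space. Following \cite{ACPS}, set
\begin{equation}\label{Z}
\|g\|_{Z'}=\big\|s^{\frac mn}g^{**}(s)\big\|_{\tX'}
\end{equation}
for nonnegative measurable $g$ on $(0,1)$. This is a rearrangement-invariant
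function norm, since $g\mapsto g^{**}$ is sublinear, monotone and preserves
increasing limits, and $\|g\|_{L^1}\le g^{**}\le\|g\|_{L^\infty}$ on $(0,1)$.
Let $\|\cdot\|_Z$ be its associate norm. The rearrangement-invariant space
$X^m_{\opt}(\rn)$ is defined by
\begin{equation}\label{optnorm}
\|u\|_{X^m_{\opt}(\rn)}=\|u^*\|_Z+\|u\|_{X(\rn)}.
\end{equation}
The first term involves only the restriction of $u^*$ to $(0,1)$. It is
subadditive in $u$ by \eqref{dual} and the subadditivity of $u\mapsto u^{**}$.

The next three statements are Theorem~3.1, Corollary~3.2 and Theorem~3.3 of
\cite{ACPS}. The assumption $n\ge2$ made there will not be needed.

\begin{theorem}[\textbf{Optimal Sobolev embedding}]\label{T:main}
There is a constant $C$, depending only on $m$ and $n$, such that
\begin{equation}\label{embedding}
\|u\|_{X^m_{\opt}(\rn)}\le C\|u\|_{W^mX(\rn)}
\qquad\text{for every $u\in W^mX(\rn)$.}
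\end{equation}
If $Y(\rn)$ is any rearrangement-invariant space such that
$W^mX(\rn)\to Y(\rn)$, then $X^m_{\opt}(\rn)\to Y(\rn)$.
\end{theorem}

\begin{corollary}[\textbf{Supercritical Sobolev embedding}]\label{C:super}
If $\|\chi_{(0,1)}(s)s^{-1+\frac mn}\|_{X'(0,\infty)}<\infty$, and in
particular if $m\ge n$, then $X^m_{\opt}(\rn)=(L^\infty\cap X)(\rn)$ with
equivalent norms.
\end{corollary}

The reduction principle involves the Hardy operator
\[
Hf(s)=\int_s^1f(r)r^{-1+\frac mn}\,dr\qquad\text{for $s\in(0,1)$.}
\]

\begin{theorem}[\textbf{Reduction principle}]\label{T:reduction}
A rearrangement-invariant space $Y(\rn)$ satisfies \eqref{XY} if and only if
there is a constant $K$ such that
\begin{equation}\label{local}
\|Hf\|_{\tY}\le K\|f\|_{\tX}
\end{equation}
and
\begin{equation}\label{tail}
\|f\chi_{(1,\infty)}\|_{Y(0,\infty)}\le K\|f\|_{X(0,\infty)}
\end{equation}
for all non-increasing $f:(0,\infty)\to[0,\infty)$.
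\end{theorem}

The applications to Orlicz and Lorentz spaces are worked out in \cite{ACPS}
and are not repeated here.

\section{Proofs of the main results}\label{S:proofs}

We begin with the weights. Given $g\in\St(0,1)$, put $w_0=g$ and, for every
integer $k\ge1$,
\begin{equation}\label{weights}
w_k(t)=\max_{t\le s\le1}s^{\frac kn}g^{**}(s)\qquad\text{for $t\in(0,1]$.}
\end{equation}
The maximum exists because $g^{**}$ is continuous. Each $w_k$ is bounded and
non-increasing.

\begin{proposition}\label{P:weights}
Let $g\in\St(0,1)$. Then
\begin{equation}\label{doublestar}
w_k^{**}\le n\,w_k\quad\text{on $(0,1]$, for every $k\ge1$,}
\end{equation}
and
\begin{equation}\label{chain}
\|g\|_{Z'}\le\|w_m\|_{\tX'}
\le(n+m)\sup_{\substack{h\in\St(0,1)\\ \|h\|_{\tX}\le1}}\int_0^1g\,Hh\,ds
\le(n+m)\|g\|_{Z'}.
\end{equation}
\end{proposition}

\begin{proof}
The function
$s^{1-\frac1n}\cdot s^{\frac kn}g^{**}(s)=s^{\frac{k-1}n}\int_0^sg\,dr$ is
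non-decreasing. Thus, if $0<r\le s\le t\le1$, then
$s^{\frac kn}g^{**}(s)\le(t/r)^{1-\frac1n}w_k(t)$. The same bound is trivial
for $t\le s\le1$. Hence $w_k(r)\le(t/r)^{1-\frac1n}w_k(t)$, and averaging over
$r\in(0,t)$ gives \eqref{doublestar}.

The first inequality in \eqref{chain} is clear from \eqref{Z} and
\eqref{weights}. The last one follows from H\"older's inequality, since, by
Fubini's theorem,
\begin{equation}\label{fubini}
\int_0^1g\,Hh\,ds=\int_0^1h(s)\,s^{\frac mn}g^{**}(s)\,ds.
\end{equation}
To prove the middle one, let $f=\sum c_i\chi_{(0,t_i)}\in\St(0,1)$ satisfy
$\|f\|_{\tX}\le1$. Choose $s_i\in[t_i,1]$ such that
$w_m(t_i)=s_i^{m/n}g^{**}(s_i)$, and spread each term of $f$ over $(0,s_i)$:
\[
h=\sum_ic_i\frac{t_i}{s_i}\chi_{(0,s_i)}.
\]
For every $\psi\in\St(0,1)$ we have
$\frac{t_i}{s_i}\int_0^{s_i}\psi\,ds\le\int_0^{t_i}\psi\,ds$, because $\psi$
is non-increasing. Therefore $\int_0^1h\psi\,ds\le\int_0^1f\psi\,ds$, and
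$\|h\|_{\tX}\le1$ by \eqref{dual}. As $g^{**}$ is non-increasing,
\[
\int_0^{s_i}s^{\frac mn}g^{**}(s)\,ds
\ge g^{**}(s_i)\int_0^{s_i}s^{\frac mn}\,ds=\frac n{n+m}\,s_i\,w_m(t_i).
\]
Combining this with \eqref{doublestar} and \eqref{fubini} yields
\[
\int_0^1fw_m\,ds\le n\sum_ic_it_iw_m(t_i)
\le(n+m)\sum_ic_i\frac{t_i}{s_i}\int_0^{s_i}s^{\frac mn}g^{**}(s)\,ds
=(n+m)\int_0^1g\,Hh\,ds.
\]
By \eqref{dual}, the supremum of the left-hand side over $f$ is
$\|w_m\|_{\tX'}$.
\end{proof}

The only Sobolev type estimate that we need is the following.

\begin{proposition}[\textbf{Weighted first-order inequality}]\label{P:first}
Let $v,w:(0,1]\to[0,\infty)$ be non-increasing functions such that
$t^{\frac1n}v^{**}(t)\le w(t)$ for $t\in(0,1]$. Then
\begin{equation}\label{first}
\int_0^1u^*v\,ds\le\int_0^1u^*w\,ds+C\int_0^1|\nabla u|^*w\,ds
\end{equation}
for every $u\in W^1X(\rn)$, where $C$ depends only on $n$.
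\end{proposition}

\begin{proof}
Let $t>0$, and let $\phi\in W^{1,1}(\rn)$ satisfy $|\{\phi\ne0\}|\le t$. Let
$B$ be the ball of measure $2t$ centered at $0$. For each $x$, the function
$y\mapsto\phi(x+y)$ vanishes on at least half of $B$, whence
$t|\phi(x)|\le\int_B|\phi(x+y)-\phi(x)|\,dy$. Integrating in $x$ and using
\eqref{translation}, we obtain
\begin{equation}\label{poincare}
\|\phi\|_{L^1(\rn)}\le2(2t/\omega_n)^{\frac1n}\|\nabla\phi\|_{L^1(\rn)}.
\end{equation}

For $j\ge0$, set
\[
t_j=2^{-j},\qquad a_j=u^*(t_j),\qquad E_j=\{a_j<|u|<a_{j+1}\}.
\]
The numbers $a_j$ are finite, since $u^*$ is integrable on $(0,1)$. By
\eqref{star}, the truncation $\phi_j=\min\{(|u|-a_j)_+,a_{j+1}-a_j\}$ vanishes
outside the set $\{|u|>a_j\}$, whose measure is at most $t_j$. Functions from
$X(\rn)$ are integrable on this set, so $\phi_j\in W^{1,1}(\rn)$. By
\eqref{star} and \eqref{poincare},
\[
(a_{j+1}-a_j)\,t_{j+1}\le\int_{a_j}^{a_{j+1}}|\{|u|>\lambda\}|\,d\lambda
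=\|\phi_j\|_{L^1(\rn)}\le C\,t_j^{\frac1n}\int_{E_j}|\nabla u|\,dx.
\]
Moreover, $u^*\le a_0+\sum_{j\ge0}(a_{j+1}-a_j)\chi_{(0,t_j)}$ on $(0,1)$,
because the right-hand side equals $a_{k+1}$ on $[t_{k+1},t_k)$. Consequently,
\begin{equation}\label{layers}
\begin{split}
\int_0^1u^*v\,ds
&\le a_0v^{**}(1)+\sum_{j\ge0}(a_{j+1}-a_j)\,t_j\,v^{**}(t_j)\\
&\le a_0w(1)+C\int_{\rn}|\nabla u|\,\rho\,dx,
\qquad\text{where }\rho=\sum_{j\ge0}w(t_j)\chi_{E_j}.
\end{split}
\end{equation}
The sets $E_j$ are disjoint and $w$ is non-increasing, so
$\{\rho>w(t_k)\}\subset\bigcup_{j>k}E_j\subset\{|u|>a_{k+1}\}$. The last set
has measure at most $t_{k+1}$. Hence $\rho^*(s)\le w(t_k)\le w(s)$ for
$s\in[t_{k+1},t_k)$. Also, $|\{\rho>0\}|\le|\{|u|>a_0\}|\le1$. Thus
$\rho^*\le w$ on $(0,1)$ and $\rho^*=0$ on $[1,\infty)$. Since
$a_0w(1)\le\int_0^1u^*w\,ds$, inequality \eqref{first} follows from
\eqref{layers} and \eqref{HL}.
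\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Step 1: the embedding.} Let $u\in W^mX(\rn)$, and set
$U_k=\sum_{|\beta|\le k}|\partial^\beta u|$ for $0\le k\le m$. If $k<m$, then
$U_k\in W^1X(\rn)$, with $U_k\le U_{k+1}$ and $|\nabla U_k|\le nU_{k+1}$ a.e.
Let $g\in\St(0,1)$, and let $w_k$ be the corresponding weights. Then
\[
t^{\frac1n}w_k^{**}(t)\le n\,w_{k+1}(t)
\qquad\text{for $t\in(0,1]$ and $k\ge0$.}
\]
For $k=0$ this is immediate from \eqref{weights}. For $k\ge1$ it follows from
\eqref{doublestar}, as $t^{\frac1n}w_k(t)\le w_{k+1}(t)$.
Proposition~\ref{P:first}, with $v=w_k$ and $w=nw_{k+1}$, therefore gives
\[
\int_0^1U_k^*w_k\,ds\le C\int_0^1U_{k+1}^*w_{k+1}\,ds
\qquad\text{for $0\le k<m$.}
\]
These $m$ inequalities, H\"older's inequality and \eqref{chain} yield
\[
\int_0^1u^*g\,ds\le C\int_0^1U_m^*w_m\,ds
\le C\|U_m\|_{X(\rn)}\|w_m\|_{\tX'}
\le C\|u\|_{W^mX(\rn)}\|g\|_{Z'},
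\]
with constants depending only on $m$ and $n$. By \eqref{dual},
$\|u^*\|_Z\le C\|u\|_{W^mX(\rn)}$, and \eqref{embedding} follows.

\smallskip
\emph{Step 2: embedding \eqref{XY} implies \eqref{local} and \eqref{tail}.}
Fix a smooth function $\eta\ge0$, compactly supported in
$\{\omega_n|x|^n<2\}$ and equal to $1$ on $\{\omega_n|x|^n\le1\}$. Given
$h=\sum c_i\chi_{(0,s_i)}\in\St(0,\infty)$, define
\[
u(x)=\sum_ic_i\min\{s_i,1\}^{\frac mn}\,\eta\big(s_i^{-\frac1n}x\big),
\qquad
\Phi=\sum_ic_i\min\{s_i,1\}^{\frac mn}\chi_{(0,s_i)}.
\]
Since $\min\{s,1\}^{\frac mn}s^{-\frac kn}\le1$ for $s>0$ and $0\le k\le m$,
we have, for $x\ne0$,
\[
u(x)\ge\Phi(\omega_n|x|^n)\qquad\text{and}\qquad
|\nabla^ku(x)|\le C\,h\big(\tfrac12\omega_n|x|^n\big)
\quad\text{for $0\le k\le m$.}
\]
The map $x\mapsto\omega_n|x|^n$ carries the Lebesgue measure of $\rn$ to that
of $(0,\infty)$. Hence \eqref{XY} and \eqref{dilation} give
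\[
\|\Phi\|_{Y(0,\infty)}\le\|u\|_{Y(\rn)}\le C\|u\|_{W^mX(\rn)}
\le C\|h\|_{X(0,\infty)},
\]
with constants independent of $h$. Comparing term by term, we see that
$Hh\le\frac nm\Phi$ on $(0,1)$ and $h=\Phi$ on $(1,\infty)$. This proves
\eqref{local} for $f\in\St(0,1)$ and \eqref{tail} for $f\in\St(0,\infty)$. By
monotone convergence and the Fatou property, both inequalities extend to all
nonnegative non-increasing $f$.

\smallskip
\emph{Step 3: inequalities \eqref{local} and \eqref{tail} imply that
$X^m_{\opt}(\rn)\to Y(\rn)$.} Let $u\in X^m_{\opt}(\rn)$ and $g\in\St(0,1)$.
By \eqref{chain}, H\"older's inequality and \eqref{local}, we have
$\|g\|_{Z'}\le(n+m)K\|g\|_{\tY'}$. Thus
\[
\int_0^1u^*g\,ds\le\|u^*\|_Z\|g\|_{Z'}\le(n+m)K\|u^*\|_Z\|g\|_{\tY'},
\]
and $\|u^*\|_{\tY}\le(n+m)K\|u^*\|_Z$ by \eqref{dual}. Together with
\eqref{tail}, this gives
\[
\|u\|_{Y(\rn)}\le\|u^*\|_{\tY}+\|u^*\chi_{(1,\infty)}\|_{Y(0,\infty)}
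\le(n+m)K\|u\|_{X^m_{\opt}(\rn)}.
\]
Steps 2 and 3 establish the optimality of $X^m_{\opt}(\rn)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:super}]
Since $s^{\frac mn}g^{**}(s)\le s^{-1+\frac mn}\|g\|_{L^1}$ on $(0,1)$, the
assumption gives $\|g\|_{Z'}\le C\|g\|_{L^1}$. Hence
$\|f\|_{L^\infty}\le C\|f\|_Z$ by duality. On the other hand,
$\|f\|_Z\le\|1\|_Z\|f\|_{L^\infty}$. The first term in \eqref{optnorm} is thus
equivalent to $\|u\|_{L^\infty(\rn)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reduction}]
The necessity of \eqref{local} and \eqref{tail} is Step~2 above. Their
sufficiency follows from Steps 1 and~3.
\end{proof}

\end{document}
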